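\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\pb}{\bar\phi}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ab}[1]{\langle #1\rangle}

\title{Soft theorems and the counter terms of $\cN=4$ supergravity\\ at all loop orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which counter terms of pure $\cN=4$ supergravity obey the soft scalar theorems of its anomalous SU(1,1) duality, at every multiplicity and every loop order beyond the first. At three loops we give a closed formula for all matrix elements of the duality invariant $R^4$ operator. At four loops there are exactly three solutions, and they are fixed by their four-point matrix elements. The soft theorem forces the ratio of the two U(1)-violating four-point divergences to be $5$, in agreement with the explicit four-loop computation. From five loops on, every local vertex with vanishing soft limits has a completion, and no further relations arise. We also show that there is no supersymmetric candidate for a duality anomaly beyond one loop.
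\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and motivations}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Soft limits of scalars give direct access to the duality symmetries of extended supergravity, and hence to the divergences that these theories can have. Pure $\cN=4$ supergravity is a good testing ground. Its SU(1,1) symmetry is anomalous~\cite{Marcus,CKRT}, and its four-point amplitude is known to be finite at three loops~\cite{Three} and divergent at four~\cite{Four}. Huang and Wen~\cite{HW} proposed that the anomaly replaces the Adler zero by
\begin{equation}\label{Soft}
\cM(\ldots,\phi)\big|_{p_\phi\to0}=H\,\cM(\ldots)\,,\qquad
\cM(\ldots,\pb)\big|_{p_{\pb}\to0}=-H\,\cM(\ldots)\,,
\end{equation}
where $H$ is the U(1) charge of the remaining particles, in units in which $\phi$ has charge one. We call this the anomalous soft theorem. It expresses invariance under a parabolic subgroup of SU(1,1), which Bossard, Howe and Stelle argued to be unbroken in perturbation theory~\cite{BHS}.

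In~\cite{HW} a completion of $R^4$ was shown to have vanishing soft limits up to seven points. It was also suggested there that eq.(\ref{Soft}) ties together the three helicity sectors of the four-loop divergence, although no ratio was computed. The strongest general results come from superspace: a duality invariant $R^4$ exists~\cite{BHSV}, and it is the only three-loop counter term invariant under the parabolic subgroup~\cite{BHS}. That classification stops at eight derivatives. Later work has addressed four-derivative invariants and the cancellation of anomalous one-loop amplitudes~\cite{BPR,CS}, as well as six-point soft limits for $\cN=5,6$~\cite{FKY}.

Here we solve the soft constraints for all $L\geq2$ and all multiplicities. The numbers of independent SU(4) invariant $L$-loop counter terms are
\begin{equation}\label{Table}
\begin{array}{l|cccc}
 & L=2 & L=3 & L=4 & L\geq5\\ \hline
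\text{anomalous soft theorem} & 0 & 1 & 3 & \dim W\\
\text{Adler zero} & 0 & 1 & 1 & \dim W_0
\end{array}
\end{equation}
Here $W$ is the finite dimensional space of local supervertices with $2L+2$ derivatives and vanishing soft limits, and $W_0$ is its U(1) neutral part. The first two columns agree with~\cite{BHS}. To our knowledge the last two are new.

The most interesting case is $L=4$. The possible four-point divergences are
\begin{align}
\cM_4(\Phi\Phi\bar\Phi\bar\Phi)&=c_0\,\delta^8(Q)\,s\,[12]^4\,,\nonumber\\
\cM_4(\Phi\Phi\Phi\bar\Phi)&=c_1\,\delta^8(Q)\,[12]^2[23]^2[31]^2\,,\label{FourPt}\\
\cM_4(\Phi\Phi\Phi\Phi)&=c_2\,\delta^8(Q)\,stu\left(\frac{[12][34]}{\ab{12}\ab{34}}\right)^2,\nonumber
\end{align}
and the parity conjugates of the last two. We will show that eq.(\ref{Soft}) leaves $c_0$ and $c_1$ free and requires
\begin{equation}\label{Ratio}
c_2=5\,c_1\,.
\end{equation}
The four-loop computation of~\cite{Four} gives $c_0:c_1:c_2=1:9:45$. Thus one of its two ratios follows from a five-point tree amplitude, while the other is not fixed by soft theorems. We also obtain the four-loop counter term at all multiplicities.

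At three loops we replace the seven-point test of~\cite{HW} by a formula for every matrix element, eq.(\ref{R4}), in which the Adler zero is manifest. The formula is the $\zeta_3$ term of the type II string amplitude, restricted to a subsector whose scalar is a geometric modulus rather than the dilaton.

Throughout we work to first order in the counter term. Our statements are about the solutions of eq.(\ref{Soft}). That the leading divergence of the quantum theory obeys this equation is the proposal of~\cite{HW,BHS}, which we do not prove; eq.(\ref{Ratio}) is a test of it.

In section~\ref{sec:soft} we set up the soft constraints and classify the local vertices. Sections~\ref{sec:three}, \ref{sec:four} and~\ref{sec:five} treat three, four, and five or more loops, and section~\ref{sec:concl} concludes. Two appendices determine the soft limits of the local vertices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
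\section{Soft limits of counter terms}\label{sec:soft}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Matrix elements and the duality algebra}\label{sec:setup}
The states form two multiplets,
\begin{equation}
\Phi=h^{+}+\eta\psi^++\eta^2A^++\eta^3\chi+\eta^4\phi\,,\qquad
\bar\Phi=\pb+\eta\bar\chi+\eta^2A^-+\eta^3\psi^-+\eta^4h^{-}\,,
\end{equation}
with supercharges $Q=\sum_i\lambda_i\eta_i$ and $\tilde Q=\sum_i\lt_i\,\partial/\partial\eta_i$. We label by $(p,q,k)$ a superamplitude with $p$ multiplets $\Phi$, $q$ multiplets $\bar\Phi$ and degree $4k+8$ in $\eta$. It has $n=p+q$ legs and charge
\begin{equation}
H=k+2-q\,.
\end{equation}

We set $\kappa=2$, so that the scalar kinetic term is $\nabla\phi\cdot\nabla\pb/(1-\phi\pb)^2$. The duality generators act on the scalars as
\begin{equation}
X=\partial_\phi-\pb^2\partial_{\pb}\,,\qquad \bar X=\partial_{\pb}-\phi^2\partial_\phi\,,\qquad H=\phi\partial_\phi-\pb\partial_{\pb}\,.
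\end{equation}
They satisfy $[H,X]=-X$, $[H,\bar X]=\bar X$ and $[X,\bar X]=-2H$. On a covariant field $\cO$ of charge $h$ they act through the compensating U(1) rotation,
\begin{equation}\label{Comp}
X\cO=h\pb\,\cO\,,\qquad \bar X\cO=-h\phi\,\cO\,.
\end{equation}
The parabolic subgroup that fixes the boundary point $\phi=\pb=1$ is generated by
\begin{equation}\label{Yalg}
Y=X-H\,,\qquad \bar Y=\bar X+H\,,\qquad [Y,\bar Y]=Y-\bar Y\,.
\end{equation}

An $L$-loop counter term $I$ is a local functional with $d=2L+2$ derivatives that is invariant under the local symmetries on the classical field equations. We treat it as a formal power series in the fields, allow complex coefficients, and identify it with its tree-level matrix elements. It is SU(4) invariant unless stated otherwise. We use three standard facts.
\begin{enumerate}
\item[(a)] The matrix elements of $I$ are annihilated by $Q$ and $\tilde Q$. Their only singularities are propagator poles, whose residues are products of a supergravity tree and a lower-point matrix element of $I$. The non-vanishing matrix elements with the fewest legs therefore have no poles. We call their sum the \emph{leading vertex} of $I$.
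\item[(b)] $XI$ and $\bar XI$ are counter terms, and their matrix elements are the soft $\phi$ and soft $\pb$ limits of those of $I$~\cite{EK,Beisert}.
\item[(c)] If $\cO$ is a Lorentz scalar and SU(4) singlet built from $\phi$, $\pb$ and the covariant superfields, then $\int d^4x\,d^{16}\theta\,E\,\cO$ is a counter term~\cite{Superspace,BHS}. If $\cO$ starts with $n$ fields, its matrix elements vanish below $n$ points, and at $n$ points they are given by the linearised integral.
\end{enumerate}
By (b), the Adler zero is the condition $XI=\bar XI=0$, and the anomalous soft theorem is
\begin{equation}\label{Yinv}
YI=\bar YI=0\,.
\end{equation}
The relative sign in eq.(\ref{Soft}) is the one for which these two conditions close under commutation. Since $[X,\bar X]=-2H$, the counter terms with an Adler zero are exactly the neutral solutions of eq.(\ref{Yinv}).

\subsection{Local vertices}\label{sec:vertices}
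By a vertex we mean a solution of the supersymmetry Ward identities without poles. A three-point amplitude has $d=|h_1+h_2+h_3|\leq6$, and supersymmetry forbids three gravitons of equal helicity. For $d\geq6$ we may therefore take $n\geq4$. The following description combines the solution of the Ward identities in~\cite{EFK} with the GL($n$) action on spinor-helicity variables~\cite{HM,EPS}.

Momentum conservation says that the planes $\lt\subset\lambda^\perp\subset\mathbb C^n$ define a point of the flag variety ${\rm Fl}(2,n-2;n)$. The Ward identities give $\cM=\delta^8(Q)F$, where $F$ depends on each $\eta^I$ only through its class in $\lambda^\perp/\lt$. If $F$ has degree $2a$ in $\lambda$ and $2b$ in $\lt$, then
\begin{equation}
d=4+a+b\,.
\end{equation}
For a vertex, $F$ is a holomorphic section of $\Lambda\big((\lambda^\perp/\lt)^*\otimes\mathbb C^4\big)$, twisted by a line bundle of degree $(a,b)$. This bundle is a sum of irreducible homogeneous bundles, labelled by the partitions $\mu$ with at most $n-4$ parts, each at most $4$. The transpose of $\mu$ gives the SU(4) representation. By the Borel--Weil theorem~\cite{Bott}, the sections of each summand form the irreducible GL($n$) representation of highest weight
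\begin{equation}\label{HWt}
(b,\,b,\,\mu_1,\ldots,\mu_{n-4},\,-a,\,-a)
\end{equation}
if this sequence is non-increasing, and vanish otherwise.

The diagonal generators of GL($n$) are $\lt_i\partial_{\lt_i}+\eta_i\partial_{\eta_i}-\lambda_i\partial_{\lambda_i}$, which equal $4$ on a $\Phi$ leg and $0$ on a $\bar\Phi$ leg. So a vertex has weight $(4^p,0^q)$, and it is symmetric within each group of legs. SU(4) singlets have $\mu=(4^k,0^{n-4-k})$, and summing the weights gives
\begin{equation}\label{ba}
b-a=2(p-k)\,.
\end{equation}

We call a singlet vertex \emph{long} if $b\geq4$ and $a\geq0$, and \emph{short} otherwise. Every entry of a weight lies between $-a$ and $b$. If $b<4$, this forces $p=0$, the ordering in eq.(\ref{HWt}) forces $k=0$, and eq.(\ref{ba}) gives $a=b$. If $a<0$, we get in the same way the parity conjugate case $q=0$, $k=n-4$, $b=a+8$. Hence
\begin{equation}\label{Short}
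\text{short vertices have } d\leq10 \text{ and } H=\pm(n-2)\,.
\end{equation}
For $d=6$ the only candidates are $\delta^8(Q)\sum_{i<j}s_{ij}=0$ and its conjugate. There is thus no two-loop counter term.

The long vertices are linearised superspace integrals. Linearised operators are polynomials in $\lambda_i,\lt_i,\eta_i$ of weight $(4^p,0^q)$, symmetric as before, with no momentum conservation imposed. On a $\Phi$ leg, $\phi\sim\eta^4$, $\chi\sim\eta^3\lt$ and $F^+\sim\eta^2\lt^2$. On a $\bar\Phi$ leg, $\pb\sim1$, $\bar\chi\sim\eta\lambda$ and $F^-\sim\eta^2\lambda^2$. A derivative is $\nabla\sim\lambda\lt$. The linearised integral of $\cO$ is
\begin{equation}
\cD\cO=\delta^8(Q)\,\tilde Q^8\cO\,.
\end{equation}
The map $\cD$ commutes with GL($n$), annihilates $Q$ and $\tilde Q$ descendants, and takes scalar singlets to long vertices. For $b\geq4$, $a\geq0$ and $0\leq k\leq n-4$, the polynomial
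\begin{equation}\label{hvec}
\eta_1^4\cdots\eta_{k+2}^4\,[12]^{b-4}\,\ab{n{-}1\,n}^a
\end{equation}
is a highest weight vector of weight (\ref{HWt}). Its image under $\cD$ is non-zero, because the coefficient of $\eta_3^4\cdots\eta_{k+2}^4\,\eta_{n-1}^4\eta_n^4$ is proportional to $[12]^b\ab{n{-}1\,n}^{a+4}$. So the whole representation lies in the image of $\cD$. By (c), \emph{every long vertex is the leading vertex of a counter term with the same charge.}

\subsection{Soft limits of local vertices}
Let $\partial$ and $\bar\partial$ denote the soft $\phi$ and soft $\pb$ limits of a vertex. They set $\lambda=\lt=0$ on one leg and extract the scalar component. They preserve $a$ and $b$, and satisfy $\partial\,\cD\cO=\cD\,\partial_\phi\cO$ and $\bar\partial\,\cD\cO=\cD\,\partial_{\pb}\cO$. If $I$ obeys eq.(\ref{Yinv}), its leading vertex is annihilated by both, since there is no lower-point matrix element.

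Two properties control the problem. The first concerns long vertices.

\medskip\noindent
\emph{{\rm(I)} For each even $d\geq8$, the long vertices of all multiplicities form a space $W^{\rm long}\otimes\mathbb C[\phi,\pb]$, on which $\partial$ and $\bar\partial$ act as derivatives. The space $W^{\rm long}$ is finite dimensional. For $d=8$ and $d=10$ it contains only four-point vertices.}

\medskip\noindent
For $d=8$ we have $b=4$ and $a=0$, so $(4^p,0^q)$ is the highest weight itself. There is one long vertex $\cD(\phi^p\pb^q)$ for each $p,q\geq2$, and none otherwise. This proves (I), with $W^{\rm long}$ spanned by $\delta^8(Q)[12]^4$. The cases $d=10$ and $d\geq12$ are proved in appendices~\ref{app:ten} and~\ref{app:twelve}. The Poincar\'e lemma for polynomials then gives, for long vertices $v$ and $\bar v$,
\begin{equation}\label{Poincare}
\bar\partial v=\partial\bar v\quad\Longrightarrow\quad v=\partial w\,,\ \ \bar v=\bar\partial w\quad\text{for some long vertex } w\,.
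\end{equation}

The second property concerns short vertices.

\medskip\noindent
\emph{{\rm(II)} The leading vertex of a non-zero solution of eq.(\ref{Yinv}) cannot be purely short.}

\medskip\noindent
Suppose that it is, and has $n$ legs. By parity we may assume that its $(0,n,0)$ component $w$ is non-zero. The condition $XI=HI$ says that the soft $\phi$ limit of the $(1,n,1)$ matrix element equals $(2-n)w$. That matrix element has charge $3-n$, so its residues involve matrix elements of charge $3-n$ with at most $n$ legs. These vanish, since the leading vertex only has charges $\pm(n-2)$. It is therefore a vertex with $p=k=1$. Eqs.(\ref{HWt}) and (\ref{ba}) then require $a=b\geq4$, that is $d\geq12$, whereas short vertices have $d\leq10$. So it vanishes, and $w=0$, a contradiction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft constraints on $R^4$ at all multiplicities}\label{sec:three}
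%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The first correction to the type II tree amplitude appears at order $\zeta_3\alpha'^3$. It is a single insertion of an $\cN=8$ invariant $e^{-6\varphi}R^4$, where $\varphi$ is the dilaton. In~\cite{HW} this was restricted to an $\cN=4$ subsector that contains $\varphi$, and the resulting soft limits had to be cancelled by a contact term. We choose a different subsector.

Let $\Omega$ be the $\cN=8$ multiplet, with $\eta^1,\ldots,\eta^4$ belonging to one factor of the double copy and $\eta^5,\ldots,\eta^8$ to the other. We keep two supersymmetries from each factor:
\begin{equation}\label{Trunc}
\Phi=\Omega\big|_{\eta^3=\eta^4=\eta^7=\eta^8=0}=V\otimes V'\,,\qquad
\bar\Phi=\int d\eta^3d\eta^4d\eta^7d\eta^8\,\Omega=\bar V\otimes\bar V'\,.
\end{equation}
Here $V$ and $\bar V$ are the two halves of an $\cN=2$ vector multiplet. This is the splitting of supersymmetry familiar from $(2,2)$ string models~\cite{TV}. Both $\phi$ and $\pb$ are now products of two gauge theory scalars. Such states are O(6,6) moduli, whose soft limits are known to vanish in the string tree amplitude~\cite{EK,Berman}.

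Restricting the string amplitude~\cite{MSS,SS} to these states, and dropping the factor $2\zeta_3\alpha'^3$, gives
\begin{equation}\label{R4}
\cM_n^{R^4}=\sum_{\gamma,\sigma,\rho\in S_{n-3}}A'_n(n{-}1,n,\gamma,1)\;S[\gamma|\sigma]\;(M_3)_\sigma{}^\rho\;A_n(1,\rho,n{-}1,n)\,.
\end{equation}
The ingredients are as follows. $A_n$ and $A'_n$ are colour-ordered tree superamplitudes of pure $\cN=2$ Yang--Mills theory, with $V$ on the $\Phi$ legs and $\bar V$ on the $\bar\Phi$ legs. $M_3$ is the coefficient of $\zeta_3$ in the open string disk integrals. It is a matrix of cubic polynomials in the $s_{ij}$, given for all $n$ by the recursion of~\cite{BSST}. Finally, $S$ is the field theory KLT kernel~\cite{Kernel},
\begin{equation}\label{Ker}
S[\gamma|\sigma]=(-1)^{n-3}\prod_{t=1}^{n-3}\Big(s_{1\gamma_t}+\sum_{r>t}\theta(\gamma_t,\gamma_r)\,s_{\gamma_t\gamma_r}\Big)\,,
\end{equation}
where $\theta(i,j)$ is $1$ if $\gamma$ and $\sigma$ order $i$ and $j$ oppositely, and $0$ otherwise.

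\emph{Eq.(\ref{R4}) gives all matrix elements of a counter term of pure $\cN=4$ supergravity with vanishing soft limits. Up to scale, this is the only three-loop solution of the anomalous soft theorem.} We show this in four steps.

\paragraph{Truncation.} The states (\ref{Trunc}) are the singlets of the SU(4) that rotates the indices $3,4,7,8$. They form a consistent truncation of the two-derivative theory, so the $\cN=8$ invariant restricts to an $\cN=4$ invariant. Equivalently, one factor in any factorisation channel is an SU(8) invariant tree, so only singlets are exchanged. At four points eq.(\ref{R4}) is $stu$ times the supergravity amplitude, a non-zero multiple of $\delta^8(Q)[12]^4$.

\paragraph{R-symmetry.} Each Yang--Mills factor has degree $2q$ in $\eta$, so the counter term is neutral. Its SU(4) invariance is not manifest. If it had a non-singlet part, that part would have a neutral non-singlet leading vertex with $d=8$. Neutrality means $|\mu|=4(q-2)$, and $0\leq|\mu|\leq4(n-4)$ then gives $p,q\geq2$. Hence $b\geq4$ and $a\geq0$, so $b=4$ and $a=0$. The highest weight (\ref{HWt}) must dominate $(4^p,0^q)$ and has no entry larger than $4$, so the two are equal. The vertex is therefore a singlet, and there is no non-singlet part.

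\paragraph{Adler zero.} The closed string amplitude is permutation invariant, so we may put the soft scalar on leg $2$. The factor with $\gamma_t=2$ in eq.(\ref{Ker}) is linear in $p_2$, and $M_3$ is polynomial. In $A_n$ and $A'_n$ the soft particle is a ten-dimensional gluon whose polarisation is orthogonal to all momenta. Its leading soft factor vanishes, so both amplitudes stay finite. Every term of eq.(\ref{R4}) is thus $O(p_2)$. By (b) the counter term is invariant under all of SU(1,1). The double-soft theorem, which is a Ward identity of this symmetry, then also holds for every $n$.

\paragraph{Uniqueness.} Given any solution of eq.(\ref{Yinv}), subtract a multiple of eq.(\ref{R4}) to remove its four-point vertex $\delta^8(Q)[12]^4$. By (I), the leading vertex of the remainder would be purely short. By (II), the remainder vanishes.

\medskip
In particular, eq.(\ref{R4}) computes the matrix elements of the superspace invariant of~\cite{BHSV,BHS}.

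%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Soft constraints on four-loop counter terms}\label{sec:four}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The three solutions}
For $d=10$ the four-point vertices are those of eq.(\ref{FourPt}) and their conjugates. The first two have $(a,b)=(1,5)$ and $(0,6)$ and are long. The third has $(a,b)=(-1,7)$ and is short. It is the conjugate of $\delta^8(Q)\,stu$, and is unique because $stu$ is the only symmetric cubic. Define the covariant operators
\begin{equation}
\cO_0=(\chi_I\chi_J)(\bar\chi^I\bar\chi^J)\,,\qquad
\cO_1=\epsilon^{IJKL}F^{+\,\dot\alpha\dot\beta}_{IJ}\chi_{K\dot\alpha}\chi_{L\dot\beta}\,,
\end{equation}
which have charges $0$ and $2$. Appendix~\ref{app:ten} shows that $\cD\cO_0$ and $\cD(\pb\,\cO_1)$ are non-zero multiples of the first two vertices in eq.(\ref{FourPt}). Together with the conjugate of the second, they span $W^{\rm long}$.

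Now consider
\begin{equation}\label{Js}
J_0\propto\int d^4x\,d^{16}\theta\,E\;\cO_0\,,\qquad
J_1\propto\int d^4x\,d^{16}\theta\,E\left(\frac{1-\pb}{1-\phi}\right)^2\cO_1\,,
\end{equation}
and the parity conjugate $\bar J_1$. The first is the classic duality invariant counter term of~\cite{Superspace}. For the second, eq.(\ref{Comp}) gives $Y\cO_1=2(\pb-1)\cO_1$ and $\bar Y\cO_1=2(1-\phi)\cO_1$, while
\begin{equation}
Y\ln\frac{1-\pb}{1-\phi}=1-\pb\,,\qquad \bar Y\ln\frac{1-\pb}{1-\phi}=\phi-1\,.
\end{equation}
So all three satisfy eq.(\ref{Yinv}).

The integrand of $J_1$ has no terms of negative charge. Its neutral part $\pb^2\cO_1$ starts at five points, and its part of charge one starts with $-2\pb\,\cO_1$. Hence $J_1$ has $c_0=0$ and $c_1\neq0$, and no conjugate vertices. We normalise $J_0$ by $c_0=1$ and $J_1$ by $c_1=1$.

From any solution we can subtract a combination of $J_0$, $J_1$ and $\bar J_1$ to remove its long four-point vertices. The remainder vanishes by (I) and (II). \emph{The four-loop solutions of the anomalous soft theorem are exactly the combinations of $J_0$, $J_1$ and $\bar J_1$. Only the multiples of $J_0$ have an Adler zero.} It follows that $c_2$ is a universal multiple of $c_1$, which we now compute.

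\subsection{The ratio of the anomalous divergences}
Let $\delta^8(Q)F_5$ be the $(4,1,0)$ matrix element, with $\bar\Phi$ on leg $5$. It has charge one, and $F_5$ has $(a,b)=(-1,7)$. Its poles come from a three-point tree times the four-point vertex of charge one,
\begin{equation}
F_4=c_1\,G(\lt_1,\lt_2,\lt_3)\,,\qquad G(\lt_1,\lt_2,\lt_3)=[12]^2[23]^2[31]^2\,.
\end{equation}
Counting powers of $\eta$ shows that the tree is $\overline{\rm MHV}$, so the poles lie at $\ab{ij}=0$.

Use the little group to set $\lambda_i=(u_i,1)$, so that $\ab{ij}=u_i-u_j$. At least one of the legs $i,j$ is a $\Phi$, whose first component is a positive helicity graviton. Since $F_5$ does not depend on $\eta$, its residue is given by the universal graviton splitting amplitude,
\begin{equation}\label{Res}
F_5\;\longrightarrow\;-\frac{[ij]}{\ab{ij}}\,F_4\qquad\text{as } u_i\to u_j\,,
\end{equation}
where the merged leg in $F_4$ carries $\lt_i+\lt_j$. The signs in eqs.(\ref{Soft}) and (\ref{Res}) depend on phase conventions. We use those of~\cite{BPR}, where both can be read off from the one-loop amplitudes.

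These residues determine $F_5$, as can be seen with a holomorphic shift of the type introduced in~\cite{Risager}. Let $u_i\to u_i+z\,r_i$, with $r_i$ a generic solution of $\sum_ir_i\lt_i=0$. By Lorentz invariance $F_5$ is homogeneous of degree $a=-1$ in the $u_i$, so it falls off as $1/z$. The function $G$ does not depend on the $u_i$, and Cauchy's theorem gives
\begin{equation}\label{Five}
F_5=-c_1\sum_{1\leq i<j\leq4}\frac{[ij]}{\ab{ij}}\,G(\lt_i+\lt_j,\lt_l,\lt_m)
-c_1\sum_{i=1}^4\frac{[i5]}{\ab{i5}}\,G(\lt_j,\lt_l,\lt_m)\,,
\end{equation}
where $\{i,j,l,m\}=\{1,2,3,4\}$ in each term.

Leg $5$ has weight zero, so its soft limit can be taken as $\lt_5\to0$ at fixed $u_5$. The second sum then vanishes. In the first, momentum conservation gives $\lt_i+\lt_j=-\lt_l-\lt_m$, so $G\to[lm]^6$. In four-point kinematics, with $s_{ij}=\ab{ij}[ji]$, there is an $\omega$ such that
\begin{equation}\label{omega}
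[ij]=\omega\,\epsilon_{ijlm}\ab{lm}\ \ \text{(no sum)}\,,\qquad
\omega^2=\frac{[12][34]}{\ab{12}\ab{34}}\,,\qquad
stu=\omega^3\prod_{i<j}\ab{ij}\,.
\end{equation}
Therefore
\begin{equation}
F_5\big|_{p_5\to0}=-c_1\,\omega^7\sum_{i<j}\epsilon_{ijlm}\,(u_i-u_j)^5(u_l-u_m)\,.
\end{equation}
The sum is a totally antisymmetric polynomial of degree six in four variables, and so is a multiple of $\prod_{i<j}(u_i-u_j)$. The monomial $u_1^3u_2^2u_3$ has coefficient $1$ in this product. In the sum it occurs only in $(u_1-u_2)^5(u_3-u_4)$, with coefficient $\binom52=10$. Thus
\begin{equation}
F_5\big|_{p_5\to0}=-10\,c_1\,\omega^4\,stu\,.
\end{equation}
The $(4,0,0)$ amplitude has charge two, so eq.(\ref{Soft}) requires this limit to be $-2\,c_2\,\omega^4stu$. This proves $c_2=5c_1$.

\subsection{Comparison with the four-loop computation}
The divergence found in~\cite{Four} is proportional to $(1-264\zeta_3)\,\mathcal T$. Combining eqs.(4), (8) and (9) of that paper,
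\begin{equation}
\mathcal T=st\,A^{\rm tree}\Big(-\tfrac12\,\cO^{--++}+\tfrac32\,\cO^{-+++}-30\,\cO^{++++}\Big)\,,
\end{equation}
where $A^{\rm tree}$ is the $\cN=4$ Yang--Mills superamplitude, and a plus helicity corresponds to a $\Phi$ leg. The three structures are
\begin{align}
\cO^{--++}&=\frac{4s^2t\,\ab{12}^4}{\ab{12}\ab{23}\ab{34}\ab{41}}=-4\,\omega^{-2}\,s\,[34]^4\,,\nonumber\\
\cO^{-+++}&=-\frac{12s^2t^2\,[24]^2}{[12]\ab{23}\ab{34}[41]}=12\,\omega^{-2}\,G(\lt_2,\lt_3,\lt_4)\,,\\
\cO^{++++}&=3st(s+t)\frac{[12][34]}{\ab{12}\ab{34}}=-3\,\omega^2\,stu\,,\nonumber
\end{align}
where the second forms follow from eq.(\ref{omega}). Since $st\,A^{\rm tree}$ is a constant multiple of $\omega^2\delta^8(Q)$, we find
\begin{equation}
c_0:c_1:c_2=2:18:90\,.
\end{equation}
This agrees with eq.(\ref{Ratio}) in magnitude and in sign.

If the divergence obeys the anomalous soft theorem, its four-point value fixes it at every multiplicity:
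\begin{equation}\label{AllN}
\Gamma^{(4)}_{\rm div}\;\propto\;\frac{1-264\zeta_3}{\epsilon}\,\Big(J_0+9\,(J_1+\bar J_1)\Big)\,.
\end{equation}
For example, eq.(\ref{Five}) is a prediction for a five-point four-loop divergence.

We can now also assess the explanation of the common factor $1-264\zeta_3$ suggested in~\cite{HW}. It is correct for the two U(1)-violating sectors. It does not extend to the U(1)-preserving sector, because $J_0$ is a solution on its own.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Five loops and beyond}\label{sec:five}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Completion of local vertices}
For $d\geq12$ all vertices are long, so $W=W^{\rm long}$. We have seen that the leading vertex of any solution lies in $W$. Conversely, \emph{every $w\in W$ with $n$ legs is the leading vertex of a solution of the anomalous soft theorem.}

Let $I$ be a superspace completion of $w$. Since $\partial w=\bar\partial w=0$, both $YI$ and $\bar YI$ vanish below $n$ points. Suppose that they vanish below $m$ points, with $m\geq n$. By (a), their $m$-point matrix elements $v$ and $\bar v$ are vertices. The algebra (\ref{Yalg}) gives
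\begin{equation}
Y(\bar YI)-\bar Y(YI)=YI-\bar YI\,,
\end{equation}
which at $m-1$ points reads $\partial\bar v=\bar\partial v$. By eq.(\ref{Poincare}) there is a vertex $w'$ with $m+1$ legs such that $\partial w'=v$ and $\bar\partial w'=\bar v$. Subtracting a superspace completion of $w'$ from $I$ makes $YI$ and $\bar YI$ vanish through $m$ points. It does not change the matrix elements of $I$ with at most $m$ legs. Induction on $m$ gives the solution.

If $w$ is neutral, we run the same argument with $X$ and $\bar X$, which commute on neutral counter terms. Then $v$ and $\bar v$ have charges $-1$ and $+1$, and every correction can be chosen neutral. The result has an Adler zero. This completes the proof of eq.(\ref{Table}).

Property (I) also counts the solutions. At fixed $a$ and $b$, let $N_{p,q}$ be the number of vertices with $p$ legs $\Phi$ and $q$ legs $\bar\Phi$. The number of them that lie in $W$ is
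\begin{equation}
N_{p,q}-N_{p-1,q}-N_{p,q-1}+N_{p-1,q-1}\,.
\end{equation}
All four-point vertices lie in $W$. So for $L\geq5$ the soft theorem imposes no relation among four-point counter terms, and eq.(\ref{Ratio}) is the last of its kind.

\subsection{Absence of further anomalies}
A local, supersymmetric and U(4) covariant breaking of the duality Ward identities is a pair of counter terms $(\mathcal A,\bar{\mathcal A})$ of charges $-1$ and $+1$. It must satisfy the Wess--Zumino condition $\bar X\mathcal A=X\bar{\mathcal A}$. \emph{For $L\geq2$, every such pair has the form $(XI,\bar XI)$ for a neutral counter term $I$.}

For $L=2$ there are no counter terms at all. For $L\geq3$, let $m$ be the lowest multiplicity at which the pair is non-zero, and let $v$ and $\bar v$ be its vertices there. They have charges $\mp1$, so by eq.(\ref{Short}) they are long. The Wess--Zumino condition gives $\bar\partial v=\partial\bar v$, and eq.(\ref{Poincare}) provides a neutral vertex $w$ with these soft limits. Subtracting the variations of a neutral completion of $w$ raises $m$, and we iterate.

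The argument fails at one loop, where the three-point vertex $\phi\,(R^+)^2$ has charge one. This is the vertex associated with the known anomaly~\cite{CKRT,BHS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}\label{sec:concl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We have found all counter terms of pure $\cN=4$ supergravity that obey the Adler zero or the anomalous soft theorem, for every $L\geq2$. At three loops the unique solution is given at all multiplicities by a double copy of $\cN=2$ gauge theory amplitudes. At four loops a short vertex is tied to a long one, which gives the relation $c_2=5c_1$ seen in the explicit divergence and leads to the all-multiplicity counter term (\ref{AllN}). At higher loops there are no short vertices, and the soft theorems only require the leading vertex to have vanishing soft limits.

The classification also shows what these symmetries cannot do. They do not explain the three-loop finiteness, nor the four-loop ratio $c_1/c_0=9$. An explanation of either needs further input. It would also be interesting to include vector multiplets. The proof in appendix~\ref{app:twelve} uses the fact that there are only two scalars, and does not extend directly to that case.

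\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Long vertices with ten derivatives}\label{app:ten}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Every long vertex with $d=10$ is $\cD\cO$ for a scalar singlet $\cO$ whose degrees in $(\lambda,\lt)$ are $(0,4)$, $(2,2)$ or $(4,0)$. We list these operators modulo descendants, which we denote by $\simeq0$. The supercharges act schematically as
\begin{align}
Q:&\quad \phi\to0\,,\quad \chi\to\nabla\phi\,,\quad \pb\to\bar\chi\to F^-\to\psi^-\,,\nonumber\\
\tilde Q:&\quad \pb\to0\,,\quad \bar\chi\to\nabla\pb\,,\quad \phi\to\chi\to F^+\to\psi^+\,.
\end{align}
Spinor indices of one chirality on a single field are totally symmetric, so they cannot be contracted with each other. Below, $f$ is any polynomial in $\phi$ and $\pb$.

\paragraph{Degrees $(0,4)$.} The scalar singlets are $fF^+F^+$ and $f\cO_1$. The SU(4) singlet in $\chi^4$ has spin two and does not contribute. The descendant $\tilde Q(fF^+\chi)$ expresses $fF^+F^+$ as a multiple of $\partial_\phi f\,\cO_1$. So the vertices in this sector are spanned by $\cD(\phi^i\pb^j\cO_1)$. For $j=0$ this would have $k=n-3$, so it vanishes. The second vertex of eq.(\ref{FourPt}) is long and non-zero, so it must be a multiple of $\cD(\pb\,\cO_1)$, which is therefore non-zero. The sector $(4,0)$ is the parity conjugate.

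\paragraph{Degrees $(2,2)$.} Apart from $\phi$ and $\pb$, a scalar can only contain $\chi$, $\bar\chi$, $\nabla\phi$ and $\nabla\pb$. The singlets are $f$ times
\begin{equation}
\nabla\phi\cdot\nabla\phi\,,\quad \nabla\phi\cdot\nabla\pb\,,\quad \nabla\pb\cdot\nabla\pb\,,\quad
\chi\bar\chi\nabla\phi\,,\quad \chi\bar\chi\nabla\pb\,,\quad \cO_0\,.
\end{equation}
The descendants $Q(f\chi\nabla\phi)$, $Q(f\chi\nabla\pb)$ and $\tilde Q(f\bar\chi\nabla\pb)$ express the first three in terms of the fourth and fifth. Next, $(\chi_I\chi_J)$ is symmetric in $I$ and $J$, so $Q^K(\chi_I\chi_J)\propto\delta^K_I\,\nabla\phi\,\chi_J+\delta^K_J\,\nabla\phi\,\chi_I$. Its trace on $K$ and $I$ is $5\,\nabla\phi\,\chi_J$, which is non-zero. The relation $Q^I\big(f\,\bar\chi^J(\chi_I\chi_J)\big)\simeq0$ therefore expresses $f\chi\bar\chi\nabla\phi$ as a multiple of $\partial_{\pb}f\,\cO_0$. Its conjugate does the same for $f\chi\bar\chi\nabla\pb$. So this sector is spanned by $\cD(\phi^i\pb^j\cO_0)$. The first vertex of eq.(\ref{FourPt}) is long and non-zero, so $\cD\cO_0\neq0$.

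\medskip
The long vertices are thus spanned by
\begin{equation}
\cD(\phi^i\pb^j\cO_0)\,,\qquad \cD(\phi^i\pb^{j+1}\cO_1)\,,\qquad \cD(\phi^{i+1}\pb^j\bar\cO_1)\,,\qquad i,j\geq0\,.
\end{equation}
Each is non-zero, since repeated soft limits take it to a non-zero four-point vertex. They are independent because their labels $(p,q,a)$ differ. After rescaling by factorials, $\partial$ and $\bar\partial$ act on each family as derivatives on the monomials $\phi^i\pb^j$. This proves (I) for $d=10$, with $\dim W^{\rm long}=3$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Vertices with twelve or more derivatives}\label{app:twelve}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We first show that for $d\geq12$ the kernel of $\cD$ consists only of descendants. The use of superconformal representations to count counter terms follows~\cite{Beisert}.

The polynomials in $\lambda_i,\lt_i,\eta_i$ carry commuting actions of GL($n$) and of the superconformal algebra $\mathfrak{gl}(4|4)$. By Howe duality~\cite{Howe,CLZ} they decompose without multiplicity as $\bigoplus_\nu V_\nu\otimes L_\nu$. Here $\nu$ runs over the non-increasing integer sequences of length $n$ with $\nu_3\leq4$ and $\nu_{n-2}\geq0$. The space $V_\nu$ is the irreducible GL($n$) representation of highest weight $\nu$, and $L_\nu$ is an irreducible unitary superconformal multiplet. Modulo $Q$ and $\tilde Q$ descendants, $L_\nu$ reduces to its primaries, which form one irreducible representation of the Lorentz group times SU(4).

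To identify it, let $m_I$ be the number of entries of $\nu$ that are at least $I$. For $r=1,2$ put $\beta_r=\max(\nu_r-4,0)$ and $a_r=\max(-\nu_{n+1-r},0)$. The polynomial
\begin{equation}
\prod_{I=1}^4\big(\eta^I_1\cdots\eta^I_{m_I}\big)\;[12]^{\beta_2}\,(\lt_1^{\dot1})^{\beta_1-\beta_2}\;\ab{n{-}1\,n}^{a_2}\,(\lambda_n^1)^{a_1-a_2}
\end{equation}
is a GL($n$) highest weight vector of weight $\nu$. Its legs with a $\lambda$ carry no $\eta$, and its legs with a $\lt$ carry all four. It is therefore annihilated by the adjoints $\sum_i\partial_{\lambda_i}\partial_{\eta_i}$ and $\sum_i\eta_i\partial_{\lt_i}$ of the supercharges, and so is primary. It is a scalar singlet exactly when all $m_I$ equal some $m$, $\beta_1=\beta_2=\beta$ and $a_1=a_2=a$.

We only need those $V_\nu$ that contain a weight $(4^p,0^q)$, and for these $4m+2\beta-2a=4p$. If $m\leq1$, then $\beta=0$, and $p\geq0$ gives $a\leq2$. If $m\geq n-1$, then $a=0$, and $p\leq n$ gives $\beta\leq2$. Both cases are excluded when $a+\beta=d-8\geq4$. So $2\leq m\leq n-2$, and the primary is the polynomial (\ref{hvec}), on which $\cD$ does not vanish. Since the $V_\nu$ are irreducible and inequivalent, $\cD$ is injective on scalar singlet operators modulo descendants.

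Summing over all $p$ and $q$, we obtain an exact sequence
\begin{equation}
\mathcal B_1\xrightarrow{\;(Q,\tilde Q)\;}\mathcal B_0\xrightarrow{\;\cD\;}\mathcal S\longrightarrow0\,.
\end{equation}
Here $\mathcal S$ is the space of vertices and $\mathcal B_0$ is the space of scalar singlet operators of dimension $d-8$. The space $\mathcal B_1$ consists of the operators of dimension $d-\frac{17}2$ that can be contracted with $Q$ or $\tilde Q$ to form a scalar singlet.

Every field other than an undifferentiated scalar has dimension at least $\frac12$. Hence $\mathcal B_i=U_i\otimes\mathbb C[\phi,\pb]$ with $U_i$ finite dimensional. All maps in the sequence commute with the soft limits. Taking graded duals gives an exact sequence of modules over $\mathcal R=\mathbb C[\partial,\bar\partial]$,
\begin{equation}
0\longrightarrow\mathcal S^*\longrightarrow\mathcal B_0^*\longrightarrow\mathcal B_1^*\,,
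\end{equation}
in which $\mathcal B_0^*$ and $\mathcal B_1^*$ are free of finite rank. So $\mathcal S^*$ is a second syzygy module. Since $\mathcal R$ is a polynomial ring in two variables, Hilbert's syzygy theorem implies that $\mathcal S^*$ is free of finite rank, with a homogeneous basis. Dualising again gives $\mathcal S\cong W\otimes\mathbb C[\phi,\pb]$, which proves (I) for $d\geq12$.

\end{document}
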